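\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\ve}{\varepsilon}

\title[Wiener's criterion without Harnack inequalities]
{Wiener's criterion for generalized Kolmogorov equations without Harnack inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Garofalo's Wiener criterion for Kolmogorov operators under the Kalman--H\"ormander condition. It uses no Harnack inequality, mean value formula or dilation structure. Along the associated diffusion, the reciprocal of the fundamental solution is, up to an explicit factor, a martingale in both directions of time. This bounds the part of the Wiener series coming from a dyadic time slab by a single hitting probability. A Gaussian integral then shows that distant slabs are nearly independent.
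\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main theorem}\label{sec:intro}

Whether the generalized solution of a Dirichlet problem attains its datum at a boundary point depends on the size of the complement near that point. For the Laplacian, Wiener \cite{Wie} measured this size by a series of capacities. For the heat equation the corresponding series is built on the level sets of the heat kernel. Lanconelli \cite{La73} proved that its divergence is necessary for regularity, and Evans and Gariepy \cite{EG} that it is sufficient. Variable coefficients were treated in \cite{GL}. For homogeneous degenerate operators of Kolmogorov type, Kogoj, Lanconelli and Tralli \cite{KLT} found a test in terms of potentials, and recorded the exact analogue of \cite{EG} as an open problem. Garofalo \cite{G} has recently solved it, with no homogeneity assumption.

The aim of this paper is to give a simpler proof of his theorem in its full generality. The operator is
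\begin{equation}\label{operator}
\cL u=\partial_tu-\tr(Q\nabla_x^2u)-\langle Bx,\nabla_xu\rangle,
\qquad (x,t)\in\R^{n+1},
\end{equation}
with constant real matrices $Q=Q^T\ge0$ and $B$. The only hypothesis is the Kalman--H\"ormander condition, which asks that no nonzero $B^T$-invariant subspace lie in $\operatorname{Ker}Q$. Equivalently, see \cite{Hor},
\[
Q(t)=\int_0^te^{sB}Qe^{sB^T}\,ds>0\qquad\text{for }t>0.
\]
Examples are the heat operator and Kolmogorov's kinetic operator $\partial_t-\partial_{xx}-x\partial_y$.

Put $V(t)=\sqrt{\det Q(t)}$ and
\begin{equation}\label{kernel}
p(x,y,t)=\frac{(4\pi)^{-n/2}}{V(t)}
\exp\Big(-\frac14\big\langle Q(t)^{-1}(e^{tB}x-y),e^{tB}x-y\big\rangle\Big).
\end{equation}
For $z=(x,t)$ and $\zeta=(y,\tau)$, the fundamental solution $\Gamma(z;\zeta)$ equals $p(x,y,t-\tau)$ if $t>\tau$, and $0$ otherwise. Both $\cL$ and $\Gamma$ are preserved by the left translations of the group law
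\begin{equation}\label{group}
(x,s)\circ(y,t)=(y+e^{-tB}x,s+t).
\end{equation}

We write $\Gamma_\mu(z)=\int\Gamma(z;\zeta)\,d\mu(\zeta)$, and $\Gamma_f$ when $d\mu=f\,d\zeta$. A finite measure $\mu\ge0$ is \emph{admissible} for a compact set $K$ if it is supported in $K$ and $\Gamma_\mu\le1$ in $\R^{n+1}$. The capacity of $K$ is
\[
\capa(K)=\sup\{\mu(K)\mid\mu\text{ is admissible for }K\}.
\]

\begin{definition}
Let $U\subset\R^{n+1}$ be bounded and open, and let $H_f^U$ denote the Perron--Wiener--Brelot solution of $\cL u=0$ with datum $f$. We say that $z_0\in\partial U$ is \emph{$\cL$-regular} if $H_f^U(z)\to f(z_0)$ as $U\ni z\to z_0$, for all $f\in C(\partial U)$.
\end{definition}

\subsection{The Wiener-type criterion}

For $\rho>0$ and $a>1$ consider the sets
\begin{align*}
E_\rho(z_0)&=\{\zeta\in U^c\mid\Gamma(z_0;\zeta)\ge\rho^{-1}\}\cup\{z_0\},\\
A_j(z_0)&=\{\zeta\in U^c\mid a^j\le\Gamma(z_0;\zeta)\le a^{j+1}\}\cup\{z_0\}.
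\end{align*}
They are compact for small $\rho$ and large $j$, see Section~\ref{sec:volume}. The index $j_0$ below ranges over the values for which all $A_j(z_0)$ with $j\ge j_0$ are compact, so that their capacities are defined.

\begin{theorem}[Wiener's criterion, \cite{G}]\label{thm:wiener}
For a bounded open set $U\subset\R^{n+1}$ and a point $z_0\in\partial U$, the following are equivalent:
\begin{itemize}
\item[(i)] $z_0$ is $\cL$-regular.
\item[(ii)] For every $a>1$ and some (equivalently, every) $j_0$,
\[
\sum_{j\ge j_0}a^j\capa(A_j(z_0))=\infty.
\]
\item[(iii)] For all small $\delta>0$,
\[
\int_0^\delta\frac{\capa(E_\rho(z_0))}{\rho^2}\,d\rho=\infty.
\]
\item[(iv)] For all small $\delta>0$,
\[
\int_0^\delta\frac{\capa(E_{V(t)}(z_0))}{V(t)}\,\frac{dt}t=\infty.
\]
\end{itemize}
\end{theorem}

By a left translation we may take $z_0=0$. We do so from now on, and write $E_\rho$, $A_j$ and $\Gamma_0=\Gamma(0;\cdot)$.

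\subsection{The slab inequality}

Let $W$ be a standard Brownian motion in $\R^n$. For a starting point $z=(x,t)$ put
\begin{equation}\label{process}
X_s=e^{sB}\Big(x+\sqrt2\int_0^se^{-\theta B}Q^{1/2}\,dW_\theta\Big),
\qquad Z_s=(X_s,t-s).
\end{equation}
Then $Z$ is a continuous Markov process with generator $-\cL$. We denote its law by $\PP_z$, and omit the subscript when $z=0$. The Gaussian vector $X_s$ has covariance $2Q(s)$ and density $p(x,\cdot,s)$, so that
\begin{equation}\label{occupation}
\Gamma_f(z)=\EE_z\int_0^\infty f(Z_s)\,ds,\qquad f\ge0.
\end{equation}
Let $\Hit(F)$ be the event that $Z_s\in F$ for some $s>0$, and let
\[
S_r=\R^n\times[-2r,-r].
\]
The following estimate is the main step of our proof.

\begin{theorem}[Slab inequality]\label{thm:slab}
For each $a>1$ there is a constant $C_a$, depending only on $a,Q,B$, such that for every $0<r\le1/4$ and every closed set $F\subset S_r$,
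\[
\sum_{j\in\mathbb Z}a^j\capa\big(F\cap\{a^j\le\Gamma_0\le a^{j+1}\}\big)
\le C_a\,\PP(\Hit(F)).
\]
\end{theorem}

\subsection{Description of the proof}

The argument in \cite{G} follows the plan of \cite{EG,GL}. Its core is a strong Harnack inequality on the superlevel sets of $\Gamma_0$. Proving it requires the canonical form of $(Q,B)$, the ordinary Harnack inequality, and a barrier corrected by means of a Lyapunov equation. Mean value formulas, balayage and an adjoint equilibrium measure then lead to the criterion. For the heat equation, Kim \cite{Kim} has shortened this plan and made it quantitative. Jung, Kim and Lee \cite{JKL} treat uniformly parabolic equations with Gaussian bounds. Both works retain a strong Harnack inequality.

We neither use nor reprove that inequality. The $j$-th term in Theorem~\ref{thm:slab} is comparable to the probability of hitting the $j$-th piece of $F$, so the task is to avoid counting one path for many values of $j$. Doob's inequality shows that, given $Z_s$, with probability at least $1/2$ the minimum of $\Gamma_0(Z)$ over the slab is at least a fixed fraction of $\Gamma_0(Z_s)$. We may therefore count a path only at the levels close to its own minimum, and there are boundedly many of those. It follows that, if the Wiener series diverges, the probabilities of hitting $U^c$ in the dyadic slabs have infinite sum. The correlations of these events decay geometrically, and Chebyshev's inequality finishes the proof.

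Several of the tools have a long history. The Borel--Cantelli approach to Wiener tests is classical, see Lamperti \cite{Lam}. A probabilistic proof of the Evans--Gariepy theorem was given by Uchiyama \cite{Uch}, see also \cite{FU}, and no novelty is claimed here for the probabilistic viewpoint. Cutting the complement both by time slabs and by Gaussian levels goes back to Lanconelli \cite{La75}, and is used in \cite{LTU,JKL}. For Brownian motion, our forward martingale is a mixture of exponential martingales, of the kind used by Robbins and Siegmund \cite{RS}. Lemma~\ref{lem:mixing} is a weak form of Gebelein's inequality, which Be\'ska and Ciesielski \cite{BC} applied to Borel--Cantelli lemmas. It estimates in mean square the ratio $\Gamma(z;\zeta)/\Gamma(0;\zeta)$ that is estimated pointwise in \cite{KLT}.

Apart from textbook probability, we quote only the hypoellipticity and the fundamental solution of $\cL$ \cite{Hor}, and the basic properties of $H_f^U$ stated in Section~\ref{sec:regular}.

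\subsection{Organization}

Section~\ref{sec:prelim} contains standard facts, with proofs for completeness. Theorem~\ref{thm:slab} is proved in Section~\ref{sec:slab}, the correlation estimate in Section~\ref{sec:mixing}, and Theorem~\ref{thm:wiener} in Section~\ref{sec:wiener}.

\section{Preliminaries}\label{sec:prelim}

Here we record what is needed about the function $V$, and we translate capacity and regularity into statements about $Z$.

\subsection{The volume function for small times}\label{sec:volume}

Splitting the integral that defines $Q(t)$ gives
\begin{equation}\label{gramian}
Q(t)=Q(t-s)+e^{(t-s)B}Q(s)e^{(t-s)B^T},\qquad0<s<t.
\end{equation}
In particular $V$ is increasing. The function $\det Q(s)$ is real analytic on $\R$, vanishes at $0$, and is positive for $s>0$. Hence
\begin{equation}\label{volume}
V(s)=s^\nu\beta(s),\qquad\text{with $\nu>0$ and $\beta$ smooth and positive on }[0,\infty).
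\end{equation}

If $\Gamma_0(x,-s)\ge\lambda\ge1$, then \eqref{kernel} gives $V(s)\le1/\lambda$ and $|x|^2\le4\|Q(s)\|\log(1/V(s))$. By \eqref{volume} the last quantity tends to $0$ with $s$. So the sets $\{\Gamma_0\ge\lambda\}\cup\{0\}$ are compact for large $\lambda$, and shrink to $\{0\}$ as $\lambda\to\infty$.

\subsection{Capacity and hitting probabilities}

Capacity is monotone. It is countably subadditive, because restrictions of admissible measures are admissible. It is finite, because $\Gamma(z;\cdot)$ has a positive minimum on $K$ when $z$ is later than all points of $K$. Points have zero capacity, because $\Gamma(\cdot\,;\zeta)$ is unbounded. Finally, let $K^\delta$ be the closed $\delta$-neighbourhood of $K$. Since $\Gamma(z;\cdot)$ is nonnegative and lower semicontinuous, a weak limit as $\delta\downarrow0$ of measures admissible for $K^\delta$ is admissible for $K$. Thus $\capa(K^\delta)\downarrow\capa(K)$.

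The next lemma is proved by a discrete version of the last-exit decomposition, cf.\ \cite{Chu}.

\begin{lemma}\label{lem:upper}
If $K\subset\{t<0\}$ is compact, then $\PP(\Hit(K))\le\capa(K)\max_K\Gamma_0$.
\end{lemma}

\begin{proof}
For small $\delta,\ve>0$ define
\[
f(z)=\ve^{-1}\mathbf 1_{K^\delta}(z)\,\PP_z(Z_{k\ve}\notin K^\delta\text{ for all integers }k\ge1).
\]
By the Markov property, $\ve\,\EE_zf(Z_{s+k\ve})$ is the probability that $k$ is the last index with $Z_{s+k\ve}\in K^\delta$. Every path eventually leaves $K^\delta$ for good. Summing over $k\ge0$ and integrating over $0<s<\ve$, we obtain from \eqref{occupation}
\[
\Gamma_f(z)=\frac1\ve\int_0^\ve\PP_z(Z_{s+k\ve}\in K^\delta\text{ for some }k\ge0)\,ds\le1.
\]
So $f\,d\zeta$ is admissible for $K^\delta$, and $\Gamma_f(0)\le\capa(K^\delta)\max_{K^\delta}\Gamma_0$. The same formula shows that $\Gamma_f(0)$ is at least the probability that $Z$ stays in $K^\delta$ during some time interval of length $\ve$. A path that hits $K$ does so for all small $\ve$. Let $\ve\downarrow0$ and then $\delta\downarrow0$.
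\end{proof}

\subsection{Regular points and the exit time}\label{sec:regular}

We use two properties of the Perron--Wiener--Brelot solution, see \cite[Sections~3 and~4.1]{Kog}. First, $H_f^U$ is smooth and $\cL H_f^U=0$ in $U$. Second, if $u\in C^\infty(U)$ is bounded, $\cL u\ge0$, and $\liminf u\ge f$ at every point of $\partial U$, then $u\ge H_f^U$; the symmetric statement holds when $\cL u\le0$ and $\limsup u\le f$.

Let $\sigma=\inf\{s>0\mid Z_s\notin U\}$. The following characterization is classical, and for the heat equation it goes back to Doob \cite{Doo}.

\begin{lemma}\label{lem:regular}
The point $0\in\partial U$ is $\cL$-regular if and only if $\PP(\sigma=0)=1$.
\end{lemma}

\begin{proof}
Since $\sigma\le\operatorname{diam}U$, the Borel function $w(z)=\EE_z\sigma$ is bounded on $\R^{n+1}$. We first show that $w$ is upper semicontinuous, and is a smooth solution of $\cL w=1$ in $U$.

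With $\sigma_s=\inf\{s'>s\mid Z_{s'}\notin U\}$, the Markov property gives
\begin{equation}\label{remainder}
\EE_zw(Z_s)=w(z)-s+\EE_z(\sigma_s-\sigma).
\end{equation}
For every $z$, the last term decreases to $0$ as $s\downarrow0$. It is $O(s^2)$ locally uniformly in $U$. Indeed, $\sigma_s=\sigma$ unless $\sigma\le s$, and $\EE_z\sup_{s'\le s}|Z_{s'}-z|^4=O(s^2)$ by \eqref{process} and Doob's inequality.

Take $0\le\varphi\in C_c^\infty(0,1)$ with integral $1$, and set
\[
w_\ve(z)=\int_0^1\varphi(\theta)\,\EE_zw(Z_{\ve\theta})\,d\theta
=\frac1\ve\int\varphi\Big(\frac{t-\tau}\ve\Big)\Gamma(z;\zeta)w(\zeta)\,d\zeta .
\]
The second expression shows that $w_\ve\in C^\infty(\R^{n+1})$ and
\[
\cL w_\ve(z)=\frac1\ve\int_0^1\varphi'(\theta)\,\EE_zw(Z_{\ve\theta})\,d\theta .
\]
By \eqref{remainder}, $w=\inf_\ve(w_\ve+\ve)$, so $w$ is upper semicontinuous. Also by \eqref{remainder}, $w_\ve\to w$ and $\cL w_\ve\to1$ locally uniformly in $U$. Hypoellipticity now gives $w\in C^\infty(U)$ and $\cL w=1$ there.

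Suppose $\PP(\sigma=0)=1$. Then $w(0)=0$, and so $w(z)\to0$ as $z\to0$. Given $f\in C(\partial U)$ and $\eta>0$, choose a polynomial $g$ with $|f-g|\le\eta$ on $\partial U$. Comparison gives $|H_f^U-g|\le\eta+w\max_{\overline U}|\cL g|$ in $U$. Hence $\limsup_{z\to0}|H_f^U(z)-f(0)|\le2\eta$, and $0$ is regular.

Conversely, suppose $0$ is regular. Take $f(x,t)=-t$ and $u=H_f^U+t$. Then $u\ge0$ by comparison, $\cL u=1$, and $u(z)\to0$ as $U\ni z\to0$. It\^o's formula, applied up to the exit times from an exhaustion of $U$, gives $w\le u$ in $U$. By bounded convergence,
\[
\EE(\sigma-s)^+=\EE[w(Z_s);\,\sigma>s]\longrightarrow0\qquad(s\downarrow0),
\]
so $\EE\sigma=0$.
\end{proof}

\section{The slab inequality}\label{sec:slab}

In this section the process starts at the origin. We write $p_s=p(0,\cdot,s)$ for the density of $X_s$, and study the positive continuous process
\[
G_s=\Gamma_0(Z_s)=p_s(X_s),\qquad s>0.
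\]

\subsection{A Gaussian identity}

For distinct $s,t>0$, in either order, $(X_s,X_t)$ is a nondegenerate centered Gaussian vector. Let $M_{s,t}=\EE[X_sX_t^T]\,(2Q(t))^{-1}$. Then $X_s-M_{s,t}X_t$ is uncorrelated with $X_t$, and hence independent of it. If $g_{s,t}$ is its density, the joint density of $(X_s,X_t)$ is
\begin{equation}\label{factor}
\pi_{s,t}(x,y)=p_t(y)\,g_{s,t}(x-M_{s,t}y).
\end{equation}
From \eqref{process} we read off
\begin{equation}\label{regression}
M_{s,t}=\begin{cases}
e^{(s-t)B},&t<s,\\
Q(s)e^{(t-s)B^T}Q(t)^{-1},&t>s.
\end{cases}
\end{equation}
In both cases the determinant of $M_{s,t}$ equals
\[
d(s,t)=e^{|t-s|\tr B}\,\frac{V(\min\{s,t\})^2}{V(t)^2}.
\]
Dividing \eqref{factor} by $p_s(x)p_t(y)$ and integrating in $y$, we find
\begin{equation}\label{identity}
\EE\Big[\frac1{G_t}\,\Big|\,X_s\Big]=\frac1{d(s,t)\,G_s}.
\end{equation}

\subsection{The maximal inequality}

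\begin{lemma}\label{lem:maximal}
There is $C_0\ge1$, depending only on $Q,B$, such that for $0<s\le1$ and $\ve>0$,
\[
\PP\Big(\inf_{0<t\le4s}G_t<\ve G_s\,\Big|\,X_s\Big)\le C_0\,\ve .
\]
\end{lemma}

\begin{proof}
Fix $s$ and put $Y_t=d(s,t)G_s/G_t$, so that $Y_s=1$. Let $\mathcal F_t$ be generated by the path between the times $s$ and $t$. If $t$ lies between $s$ and $t'$, then $d(s,t')=d(s,t)\,d(t,t')$. The Markov property is symmetric in past and future, so \eqref{identity} gives
\[
\EE[Y_{t'}\mid\mathcal F_t]=d(s,t')\,G_s\,\EE[1/G_{t'}\mid X_t]=Y_t .
\]
Thus $Y$ is a positive continuous martingale as $t$ moves away from $s$ in either direction. Doob's inequality, used once in each direction, yields
\[
\PP\Big(\sup_{t>0}Y_t>\lambda\,\Big|\,X_s\Big)\le\frac2\lambda .
\]
For $0<t\le4s\le4$ we have $d(s,t)\ge e^{-3|\tr B|}V(s)^2/V(4s)^2\ge c>0$, by \eqref{volume}. Take $\lambda=c/\ve$.
\end{proof}

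\begin{corollary}\label{cor:infinity}
Almost surely, $G_t\to\infty$ as $t\downarrow0$.
\end{corollary}

\begin{proof}
By \eqref{kernel}, the law of the positive variable $V(s)G_s$ does not depend on $s$. So $G_s\to\infty$ in probability as $s\downarrow0$. For each $\lambda>0$, Lemma~\ref{lem:maximal} gives
\[
\PP\Big(\liminf_{t\downarrow0}G_t<\lambda\Big)\le C_0\ve+\PP(\ve G_s<\lambda).
\]
Let $s\downarrow0$ and then $\ve\downarrow0$.
\end{proof}

\begin{remark}
In analytic terms, the forward martingale reflects the fact that $e^{s\tr B}V(s)^{-2}/\Gamma_0(x,-s)$ solves $\cL u=0$. For Kolmogorov's kinetic operator this function is a multiple of $s^{-4}/\Gamma_0$. Since it is an exact solution, the set where $Q^{1/2}\nabla_x\Gamma_0$ vanishes, which is the obstruction overcome in \cite{G}, needs no special treatment. The factor $V(s)^{-2}$ is the reason for working in one slab at a time.
\end{remark}

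\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
The sets $K_j=F\cap\{a^j\le\Gamma_0\le a^{j+1}\}$ are compact. Put
\[
\ve=\frac1{2C_0},\qquad m=\min_{r\le t\le2r}G_t .
\]
We claim that, for every $j$,
\begin{equation}\label{claim}
\PP\big(\Hit(K_j)\cap\{m\ge\ve a^{j-1}\}\big)\ge\tfrac18\,a^{j-1}\capa(K_j).
\end{equation}
This implies the theorem. Indeed, the event in \eqref{claim} is contained in $\Hit(F)$, and on it $\ve a^{j-1}\le m\le a^{j+1}$. A given path therefore belongs to at most $3+\log_a(1/\ve)$ of these events. Summing over $j$ gives the assertion with $C_a=8a\,(3+\log_a(2C_0))$.

To prove \eqref{claim}, let $\mu\ne0$ be admissible for $K_j$. Let $\delta>0$ be so small that $\Gamma_0\ge a^{j-1}$ and $-4r\le t\le-r/2$ on $K_j^\delta$. Average the images of $\mu$ under the left translations $\zeta\mapsto\omega\circ\zeta$, with $\omega$ uniformly distributed in a small ball about $0$. Each image has potential at most $1$. The average is absolutely continuous, because by \eqref{group} the map $\omega\mapsto\omega\circ\zeta$ is an affine bijection for each $\zeta$. If the ball is small enough, we obtain a density $f\ge0$ with
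\[
f=0\ \text{ outside }K_j^\delta,\qquad\int f=\mu(K_j),\qquad\Gamma_f\le1.
\]
Let $L=\int_0^\infty f(Z_s)\,ds$. By \eqref{occupation} and the Markov property,
\begin{equation}\label{moments}
a^{j-1}\mu(K_j)\le\EE L\le1,\qquad
\EE L^2=2\,\EE\int_0^\infty f(Z_s)\Gamma_f(Z_s)\,ds\le2\,\EE L .
\end{equation}

If $f(Z_s)>0$, then $s\le1$, $[r,2r]\subset(0,4s]$ and $G_s\ge a^{j-1}$. If moreover $m<\ve a^{j-1}$, then the event in Lemma~\ref{lem:maximal} occurs. Conditioning on $X_s$, we get
\[
\EE[f(Z_s);\,m<\ve a^{j-1}]\le\tfrac12\,\EE f(Z_s).
\]
We integrate in $s$ and apply the Cauchy--Schwarz inequality:
\[
\tfrac12\,\EE L\le\EE[L;\,m\ge\ve a^{j-1}]
\le(\EE L^2)^{1/2}\,\PP(L>0,\ m\ge\ve a^{j-1})^{1/2}.
\]
A path with $L>0$ hits $K_j^\delta$, so \eqref{moments} gives
\[
\PP\big(\Hit(K_j^\delta)\cap\{m\ge\ve a^{j-1}\}\big)\ge\tfrac18\,\EE L\ge\tfrac18\,a^{j-1}\mu(K_j).
\]
By continuity of the paths, $\Hit(K_j^\delta)$ decreases to $\Hit(K_j)$ as $\delta\downarrow0$. Taking the supremum over $\mu$ proves \eqref{claim}.
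\end{proof}

\section{A correlation estimate}\label{sec:mixing}

The factorization \eqref{factor} also measures the dependence between different slabs.

\begin{lemma}\label{lem:mixing}
Let $0<2s\le t\le1$. If the event $\mathcal A$ is determined by the path up to time $s$, and the event $\mathcal B$ by the path from time $t$ on, then
\[
|\PP(\mathcal A\cap\mathcal B)-\PP(\mathcal A)\PP(\mathcal B)|
\le C\sqrt{s/t}\,\sqrt{\PP(\mathcal A)\PP(\mathcal B)},
\]
where $C$ depends only on $Q,B$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_{s,t}$ and $\pi_0(x,y)=p_s(x)p_t(y)$. Using \eqref{factor} in both orders,
\[
\frac{\pi(x,y)^2}{\pi_0(x,y)}=g_{s,t}(x-M_{s,t}y)\,g_{t,s}(y-M_{t,s}x).
\]
By \eqref{regression} and \eqref{gramian}, the linear map $(x,y)\mapsto(x-M_{s,t}y,\,y-M_{t,s}x)$ has determinant
\[
\det(I-M_{t,s}M_{s,t})=\det\big(Q(t-s)Q(t)^{-1}\big)=\frac{V(t-s)^2}{V(t)^2}.
\]
Changing variables and using \eqref{volume}, we obtain
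\begin{equation}\label{chi}
\iint\frac{(\pi-\pi_0)^2}{\pi_0}=\iint\frac{\pi^2}{\pi_0}-1
=\frac{V(t)^2}{V(t-s)^2}-1\le C^2\,\frac st .
\end{equation}
Let $\phi(X_s)=\PP(\mathcal A\mid X_s)$ and $\psi(X_t)=\PP(\mathcal B\mid X_t)$. By the Markov property,
\[
\PP(\mathcal A\cap\mathcal B)-\PP(\mathcal A)\PP(\mathcal B)
=\iint\phi(x)\psi(y)\,(\pi-\pi_0)\,dx\,dy .
\]
Since $0\le\phi,\psi\le1$, we have $\iint\phi^2\psi^2\pi_0\le\PP(\mathcal A)\PP(\mathcal B)$. The lemma follows from \eqref{chi} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:wiener}}\label{sec:wiener}

We fix an arbitrary $a>1$, and show that each of (i), (iii) and (iv) is equivalent to the divergence of $\sum_ja^j\capa(A_j)$. Compact sets have finite capacity, so the choices of $j_0$ and $\delta$ do not matter.

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
\emph{A convergent series gives an irregular point.}
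Lemma~\ref{lem:upper}, applied to $A_j\cap\{t\le-\eta\}$ with $\eta\downarrow0$, gives $\PP(\Hit(A_j))\le a^{j+1}\capa(A_j)$. If the series converges, then by the Borel--Cantelli lemma almost every path hits only finitely many $A_j$. For such a path, $G_s$ is bounded on the set $\{s>0\mid Z_s\notin U\}$. By Corollary~\ref{cor:infinity}, almost surely this set does not accumulate at $0$. Thus $\sigma>0$ almost surely, and $0$ is irregular by Lemma~\ref{lem:regular}.

\smallskip\noindent
\emph{A divergent series gives a regular point.}
For $k\ge2$ put
\[
\mathcal A_k=\Hit(U^c\cap S_{2^{-k}}),\qquad q_k=\PP(\mathcal A_k).
\]
Take $j_0$ so large that these slabs cover $A_j\setminus\{0\}$ for all $j\ge j_0$. Subadditivity of capacity and Theorem~\ref{thm:slab} give
\[
\sum_{j\ge j_0}a^j\capa(A_j)
\le\sum_{k\ge2}\sum_{j\ge j_0}a^j\capa(A_j\cap S_{2^{-k}})
\le C_a\sum_{k\ge2}q_k .
\]
So if the series diverges, then $\sum_kq_k=\infty$. Next, for all $k,l\ge2$,
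\[
|\PP(\mathcal A_k\cap\mathcal A_l)-q_kq_l|\le C\,2^{-|k-l|/2}(q_k+q_l).
\]
This is trivial when $|k-l|\le1$. When $l\ge k+2$ it follows from Lemma~\ref{lem:mixing} with $s=2^{1-l}$ and $t=2^{-k}$. Hence $N_i=\sum_{k=2}^i\mathbf 1_{\mathcal A_k}$ satisfies $\operatorname{Var}N_i\le C'\,\EE N_i$, with $C'$ independent of $i$. By Chebyshev's inequality,
\[
\PP\big(N_i\le\tfrac12\EE N_i\big)\le\frac{4C'}{\EE N_i}\longrightarrow0 .
\]
Since $N_i$ increases and $\EE N_i\to\infty$, almost surely infinitely many $\mathcal A_k$ occur. Thus $\sigma=0$ almost surely, and $0$ is regular by Lemma~\ref{lem:regular}.

\smallskip\noindent
\emph{The integral conditions.}
This step is the usual comparison of a series with an integral, as in \cite{G}. For $a^{-j}\le\rho\le a^{1-j}$ we have $A_j\subset E_\rho\subset\bigcup_{k\ge j-1}A_k$, and the integral of $\rho^{-2}$ over this interval is $a^j-a^{j-1}$. Summing over $j>j_0$, with $j_0$ large, gives
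\[
\Big(1-\frac1a\Big)\sum_{j>j_0}a^j\capa(A_j)
\le\int_0^{a^{-j_0}}\frac{\capa(E_\rho)}{\rho^2}\,d\rho
\le a\sum_{k\ge j_0}a^k\capa(A_k).
\]
So the series diverges exactly when (iii) holds. Finally, $tV'(t)/V(t)\to\nu>0$ as $t\downarrow0$, by \eqref{volume}. The substitution $\rho=V(t)$ therefore shows that (iii) and (iv) are equivalent.
\end{proof}

\end{document}
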